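\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cbar}{\hat{{\mathbb C}}}
\newcommand{\jul}{{\mathcal J}_f}
\newcommand{\esc}{{\mathcal E}_f}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\begin{document}

\title[Hausdorff measure of Julia sets]
{The Hausdorff measure of the Julia set of meromorphic functions of
finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that $t^2(2\rho/K)^{\log^*(1/t)}$ is the critical gauge for
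the Julia sets of meromorphic functions of order $\rho$ with $K$
direct tracts over infinity or over prepoles, none of which contains
large circles. No other assumption on the singular values is made. In
particular, we obtain the exact Hausdorff gauge for the exponential
family, and positive area for functions that are extremal for the
Denjoy--Carleman--Ahlfors theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\cbar$ be a transcendental meromorphic function and $\jul$
its Julia set. Mayer \cite{ma} used the poles of $f$ to bound the
Hausdorff dimension of $\jul$ from below in terms of the order. For
entire functions of finite order in the class $\mathcal B$, that is,
with a bounded set of singular values, the dimension is always two
\cite{ba,sc}. The influence of the order then appears only on a finer
scale, and our aim is to find it exactly.

The scale is the following. Put $e_0=1$ and $e_{n+1}=\exp e_n$, and
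for $q\geq1$ let
$$ h_q(t)=t^2q^{L(t)},\qquad L(t)=\log^*(1/t)=\min\{n\,;\ e_n\geq 1/t\}. $$
Near $0$ the function $h_q$ is comparable to a continuous increasing
function, and $h_q(2t)$ is comparable to $h_q(t)$. We write $\HH^h$
for the Hausdorff measure with gauge $h$.

We call $a\in\cbar$ a \emph{prepole} if $f^m(a)=\infty$ for some
$m\geq0$; thus $\infty$ is a prepole. A \emph{direct tract} over a
value $a$ is a component $U$ of the preimage of a spherical disk $V$
centered at $a$ such that $f\neq a$ in $U$. It is \emph{logarithmic}
if $f:U\to V\setminus\{a\}$ is a universal covering. Let
$U_1,\dots,U_K$ be disjoint direct tracts over prepoles. After
shrinking them (see Section \ref{sec tracts}), there is a holomorphic
map
$$ g:U_1\cup\dots\cup U_K\to\{R<|z|<\infty\} $$
which agrees with an iterate $f^{m_j+1}$ on each $U_j$. Let $\esc$ be
the set of points $z$ such that, for some $m$, the sequence
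$g^n(f^m(z))$ is defined and tends to infinity. If $f$ is entire and
the $U_j$ are all the components of $\{|f|>R\}$, then $\esc$ is the
usual escaping set. Finally, for $S\subset\C$ put
$$ A(S,r)=\int_{S\cap\{1<|z|<r\}}\frac{d\area(z)}{|z|^2}. $$

\begin{theo}\label{theo main}
Let $f:\C\to\cbar$ be a transcendental meromorphic function with the
following two properties.
\begin{itemize}
\item[(i)] $f$ has $K\geq1$ pairwise disjoint direct tracts
$U_1,\dots,U_K$ over prepoles. If $K=1$, then $U_1$ contains no circle
$|z|=r$ with $r$ large.
\item[(ii)] The Nevanlinna characteristic satisfies
$\log T(r,f)\leq(\rho+\varepsilon(r))\log r$ for large $r$, where
$\varepsilon\geq0$ is non-increasing and
$\sum_n\varepsilon(e_n)<\infty$.
\end{itemize}
Put $q=2\rho/K$, so that $q\geq 1$ by the Denjoy--Carleman--Ahlfors
theorem.
\begin{itemize}
\item[(a)] If $q=1$, then $\jul$ has positive area. In fact
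$A(\esc\cap\jul,r)\sim2\pi\log r$ as $r\to\infty$.
\item[(b)] If $q>1$, then $\HH^h(\esc\cap\jul)>0$ for $h=L^2h_q$.
\end{itemize}
In particular, if $f$ has finite order $\rho$ and satisfies (i), then
$$ \HH^{h_{q'}}(\jul)=\infty\quad\text{for every}\quad q'>\frac{2\rho}{K}. $$
\end{theo}

The number $2\rho/K$ is best possible for all $K$ and $\rho$ (Section
\ref{sec ML}). We do not know whether the factor $L^2$ in (b) can
always be omitted. It can when the tracts are as small as the growth
of $f$ permits, and for logarithmic tracts the gauge $h_q$ is then
exact.

\begin{theo}\label{theo exact}
Suppose that $f$ satisfies (i) and that, as $r\to\infty$,
\begin{align}
\log T(r,f)&\leq\rho\log r+O\big(\sqrt{\log r}\big),\label{eq growth}\\
A(U_1\cup\dots\cup U_K,r)&\leq\frac{\pi K}{\rho}\log r
+O\big(\sqrt{\log r}\big).\label{eq small}
\end{align}
Then $\HH^{h_q}(\esc\cap\jul)>0$ for $q=2\rho/K$. If the tracts are
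logarithmic, then $\HH^{h_q}$ is also $\sigma$-finite on $\esc$.
\end{theo}

These questions go back to McMullen \cite{mc}, who proved that the
Julia sets of sine maps have positive area and those of exponential
maps have dimension two. Gauges equivalent to $h_q$ were introduced by
Peter \cite{p1}. For entire $f\in\mathcal B$ of order $\rho$ he showed
in \cite{p2} that $\HH^{h_q}(\jul)=\infty$ if $q\geq C\rho$, and he
gave examples of large order where the measure vanishes for
$q\leq c\rho$. Theorem \ref{theo main} closes the gap between these
constants, and it does not require $f$ to be entire or in
$\mathcal B$.

For logarithmic tracts over $\infty$, positive area in (a) is the
theorem of Aspenberg and Bergweiler \cite{ab}. They use a particular
function $\varepsilon$; Cui \cite{cu} observed that summability is
what their proof needs, and showed that it is sharp. The criteria for
positive area outside the class $\mathcal B$ in \cite{bch,b2} need
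information on the zeros or on the logarithmic derivative. Part (a)
needs neither. It shows, for instance, that every non-constant real
entire function of exponential type which is bounded on the real axis
has a Julia set of positive area. It also applies to the Gamma
function and to Riemann's zeta function. The proviso for $K=1$ cannot
be dropped, since Bergweiler and Cui \cite{bcu} have constructed
entire functions of arbitrarily small order whose Julia sets have zero
area.

Outside the class $\mathcal B$, a function can be very large on a
region without expanding there. We deal with this by a length--area
estimate which is valid in every direct tract that contains no large
circle (Lemma \ref{lem LA}). The metric it provides serves as the
transition density of a Markov chain. The length inequality says that
the chain loses almost no mass, and the area inequality that its
second moment grows at most by the factor $2\rho/K$ at each step.

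\subsection{The exact gauge for the exponential family}

For $f(z)=\lambda e^z$, Peter \cite{p1} showed that the measure
$\HH^{h_q}$ of the escaping set jumps from zero to infinity as $q$
passes through $2$. The tract of $f$ is a half-plane, so Theorem
\ref{theo exact} applies with $K=\rho=1$ and settles the critical
case. For $0<\lambda<1/e$ the non-escaping points of $\jul$ form a set
of dimension less than two \cite{uz}, and so they do not contribute.

\begin{coro}
For every $\lambda\neq0$, the escaping set of $\lambda e^z$ has
positive and $\sigma$-finite Hausdorff measure for the gauge
$t^2\,2^{\log^*(1/t)}$. If $0<\lambda<1/e$, the same holds for the
Julia set.
\end{coro}

\section{Direct tracts}\label{sec tracts}

We refer to \cite{b1} for the iteration of meromorphic functions and
to \cite{ha} for subharmonic functions. The notation $A\lesssim B$
means $A\leq CB$, where the constant $C$ depends only on the data in
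the hypotheses.

Let $U$ be a direct tract over $a$, and let $M$ be a rotation of the
sphere with $M(a)=\infty$. Then $U$ is a component of a set
$\{|M\circ f|>R_0\}$. The function $\log|M\circ f/R_0|$, extended by
zero outside $U$, is subharmonic in the plane and non-constant, hence
unbounded. So $U$ contains a component of $f^{-1}(V)$ for every small
neighborhood $V$ of $a$.

Put $\phi=f^m$ if $f^m(a)=\infty$, and $\phi=M$ if $a$ is not a
prepole. Let $R$ be large, let $V$ be the component of $\{|\phi|>R\}$
containing $a$, and replace $U$ by a component of $f^{-1}(V)$ inside
it. Then $0\notin\overline U$, the function $g=\phi\circ f$ is
holomorphic near $\overline U$, and we have $|g|>R$ in $U$ and $|g|=R$
on $\partial U$. If the tract is logarithmic, then
$g:U\to\{R<|z|<\infty\}$ is a universal covering. We use the same $R$
for all tracts and, conjugating $f$ by $z\mapsto Rz$, assume that
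$R=1$.

We work on the cylinder $\C/2\pi i\Z$ with the coordinate
$w=x+i\theta=\log z$, and we keep the name $U$ for the tract. Put
$$ F(w)=\log g(e^w),\qquad v(w)=\re F(w)\qquad (w\in U), $$
and $v=0$ outside $U$. Then $F$ takes values in the cylinder, $v$ is
continuous and subharmonic, and $|\nabla v|=|F'|$ in $U$. The maximum
$$ B(x)=\max_\theta v(x+i\theta) $$
is non-decreasing and unbounded. Since
$v\lesssim1+\log^+|M\circ f|$, the first main theorem and the Poisson
inequality give $B(x)\lesssim T(2e^x,f)$. Under condition (ii) we
therefore have, for large $x$,
\begin{equation}\label{eq B}
\log B(x)\leq(\rho+\delta(x))x,\qquad
\delta(x)=\varepsilon(e^x)+C/x,
\end{equation}
with some $C\geq1$. The function $\delta$ is decreasing and
$\sum_n\delta(e_n)<\infty$.

Suppose from now on that every circle $\re w=x$ with $x\geq x_0$ meets
both $U$ and its complement. This holds under condition (i). It also
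holds whenever $f$ has a second direct tract disjoint from $U$,
because tracts are connected and unbounded.

For a logarithmic tract the next lemma holds with $\tau=|F'/F|$, and
it is Ahlfors' classical length--area argument. In general $v$ has no
single-valued conjugate. We replace the conjugate by a flux, an idea
suggested by circular symmetrization and Baernstein's star function
\cite{bae}.

\begin{lemm}\label{lem LA}
There is a measurable function $\tau$ on $U$, vanishing for $x<x_0$,
such that $0\leq\tau\leq|\nabla v|/v$ and
\begin{align}
\int_{\{\theta\,;\ v(x+i\theta)>t\}}\tau\,d\theta
&\geq\pi-\frac{24\,t}{B(x)}
&&(x\geq x_0,\ t>0),\label{eq length}\\
\int_{\{t_1<v<t_2\}}\tau^2\,dx\,d\theta
&\leq\pi\log\frac{t_2}{t_1}
&&(0<t_1<t_2).\label{eq area}
\end{align}
\end{lemm}

\begin{proof}
Let $x\geq x_0$. On each arc in which the circle $\re w=x$ meets $U$,
the function $v$ is real analytic and tends to zero at the ends. So,
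for $t>0$, it has only finitely many critical points on the part of
the circle where $v\geq t$, and it takes the value $t$ finitely often.
Green's formula in $\{v>t,\ \re w<x\}$ gives
$$ n(x,t):=\frac12\int_{\{v=t,\ \re w<x\}}|\nabla v|\,ds
=\frac12\int_{\{\theta\,;\ v(x+i\theta)>t\}}v_x\,d\theta . $$
By the first expression, $n$ is non-negative, and it is continuous and
non-decreasing in $x$. Define
$$ \tau=\frac{|\nabla v|}{\sqrt{v^2+n(x,v)^2}} . $$
For each $t>0$ we have
$$ \int_{\{v=t\}}\frac{\tau^2}{|\nabla v|}\,ds
=\int_{x_0}^\infty\frac{2\,d_xn(x,t)}{t^2+n(x,t)^2}\leq\frac{\pi}{t}, $$
and \eqref{eq area} follows from the coarea formula.

To prove \eqref{eq length}, fix $x$ and assume $t<B=B(x)$. The curve
$\gamma(u)=u+i\,n(x,u)$, $t\leq u\leq B$, lies in the first quadrant
and ends at $\gamma(B)=B$. By the second expression for $n$ it is
absolutely continuous, and for almost every $u$
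$$ \gamma'(u)=1-\frac i2\sum_{v=u}\frac{v_x}{|v_\theta|}. $$
The sum runs over the points of the circle where $v=u$. There are at
least two of them, so
$$ |\gamma'(u)|\leq\frac12\Big|\sum_{v=u}\Big(1-i\frac{v_x}{|v_\theta|}\Big)\Big|
\leq\frac12\sum_{v=u}\frac{|\nabla v|}{|v_\theta|}. $$
Consequently
$$ \int_{\{v>t\}}\tau\,d\theta
=\int_t^B\frac1{|\gamma(u)|}\sum_{v=u}\frac{|\nabla v|}{|v_\theta|}\,du
\geq2\int_t^B\frac{|\gamma'|}{|\gamma|}\,du
\geq2\,|\log B-\log\gamma(t)|. $$
If $|\gamma(t)|\leq e^{-2}B$, the right side is at least $4$.
Otherwise it is at least
$2\arg\gamma(t)=2\arccos(t/|\gamma(t)|)\geq\pi-\pi e^2t/B$.
\end{proof}

We record two consequences. For large $x$ the integral in
\eqref{eq length} with $t=1$ is at least $3$. By the Cauchy--Schwarz
inequality and \eqref{eq area},
$\pi\log B(x)\geq\frac{9}{2\pi}x-O(1)$. Hence
\begin{equation}\label{eq lower}
B(x)\geq e^{x/3}\quad\text{for large }x.
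\end{equation}
Next, let $W=\{w\,;\ x>0,\ v(w)>e^{x/4}\}$. By \eqref{eq length} and
\eqref{eq lower}, the integral of $\tau$ over $W\cap\{x<X\}$ is at
least $\pi X-O(1)$. If \eqref{eq growth} holds, then the integral of
$\tau^2$ over this set is at most $\pi\rho X+O(\sqrt X)$. The
Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq W}
\area(W\cap\{x<X\})\geq\frac\pi\rho X-O(\sqrt X).
\end{equation}

\section{Markov systems and the proof of Theorem \ref{theo main}}

Let $f$ satisfy (i) and (ii). The tracts are disjoint, so we may use
single symbols $F$ and $\tau$ on their union. We write $v_j$ and $B_j$
for the functions attached to $U_j$. As in \cite{mc,ma}, we construct
a limit set from inverse branches. The new point is the choice of the
measure on it.

Let $Q_k=\{k<x<k+1,\ 0<\theta<2\pi\}$ for integers $k\geq1$. A
\emph{piece of type} $(k,l)$ is a component $P$ of $F^{-1}(Q_l)$ with
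$\overline P\subset Q_k$ such that $F:P\to Q_l$ is conformal and
\begin{equation}\label{eq piece}
l\geq e^{k/4},\qquad\inf_P|F'|\geq e^{k/4},\qquad
\sup_P|F'|\leq\Big(1+\frac1k\Big)\inf_P|F'|.
\end{equation}
Distinct pieces are disjoint. Each $Q_k$ contains only finitely many
of them, because $F'$ is bounded on the part of $\overline{Q_k}$ where
$\re F\geq1$.

\begin{claim}\label{claim pieces}
For all $k$ outside a set having $O(\log y)$ elements in $[1,y]$,
$$ \sum_{P\subset Q_k}\int_P\tau\,dx\,d\theta\geq K\pi\Big(1-\frac1k\Big). $$
\end{claim}

\begin{proof}
It suffices to treat one tract $U=U_j$ and to obtain the bound
$\pi(1-1/k)$ for the pieces in it. We drop the index $j$. By
\eqref{eq B}, the sum of $\log B(k+4)-\log B(k)$ over
$y\leq k\leq2y$ is $O(y)$. So, with $O(1)$ exceptions in each dyadic
interval, we have $\log B(k+4)-\log B(k)\leq k/1000$. Fix a large $k$
with this property and put $b=B(k+4)$. By \eqref{eq lower},
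$$ b\geq e^{k/3}\qquad\text{and}\qquad B(k)\geq b^{0.99}. $$
Let $\nu=\Delta v/2\pi$ be the Riesz measure of $v$. Integration
against a cut-off function shows that
$\nu(\{k-1\leq x\leq k+2\})\lesssim b$.

Call a point $w\in Q_k$ \emph{good} if
\begin{gather*}
v(w)>b^{0.98},\qquad|F'(w)|\geq b^{0.97},\\
\int_{\D(w,1)}\frac{d\nu(\zeta)}{|w-\zeta|^{3/2}}\leq b^{1.01},\qquad
\dist(w,\partial Q_k)\geq b^{-0.01}.
\end{gather*}
By \eqref{eq length}, the integral of $\tau$ over the points
satisfying the first condition is at least $\pi-24b^{-0.01}$. Among
these points, the ones violating the second condition have
$\tau\leq b^{-0.01}$. The ones violating the third or the fourth form
a set of area $O(b^{-0.01})$, by Fubini's theorem. By the
Cauchy--Schwarz inequality and \eqref{eq area}, this set contributes
$O(b^{-0.005}\sqrt{\log b})$ to the integral. So the integral of
$\tau$ over the good points is at least $\pi(1-1/k)$. It remains to
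show that almost every good point lies in a piece.

Let $w$ be good and put $\sigma=b^{-3/4}$. In $\D(w,1)$ write
$$ v(u)=H(u)+\int_{\D(w,1)}\log|u-\zeta|\,d\nu(\zeta). $$
The harmonic function $H$ has $L^1$ norm $O(b)$, so its first and
second derivatives are $O(b)$ in $\D(w,1/2)$. For
$|u-w|=r\in[\sigma,2\sigma]$ we get
$$ v(u)\geq v(w)-Cb\sigma
+\int_{\D(w,1)}\log\Big|1-\frac{r}{|w-\zeta|}\Big|\,d\nu(\zeta). $$
For every $d>0$, the mean of $\log|1-r/d|$ over
$r\in[\sigma,2\sigma]$ is at least $-C\sigma/d$. By the third
condition there is therefore such an $r$ for which
$v\geq b^{0.98}-Cb^{0.26}>0$ on the circle $|u-w|=r$.

This circle lies in $U$. Hence $\nu(\D(w,r))$, which is the flux of
$v$ through the circle divided by $2\pi$, equals the winding number of
$g\circ\exp$ along it. In particular it is an integer. The third
condition gives $\nu(\D(w,r))\leq(2\sigma)^{3/2}b^{1.01}<1$, so this
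integer is zero. Thus $v$ is harmonic and positive in $\D(w,\sigma)$,
and this disk lies in $U$.

In $\D(w,\sigma/2)$ we now have
$$ |F''|\lesssim b+\int_{\D(w,1)\setminus\D(w,\sigma)}
\frac{d\nu(\zeta)}{|w-\zeta|^2}
\lesssim\sigma^{-1/2}b^{1.01}, $$
and therefore
$$ \Big|\frac{F'}{F'(w)}-1\Big|\lesssim\sigma^{1/2}b^{0.04}=b^{-0.335}. $$
So a lift of $F$ to the plane is univalent in $\D(w,\sigma/2)$, and by
Koebe's theorem its image contains the disk of radius $b^{0.22}/8$
about $F(w)$. For almost every $w$ the point $F(w)$ lies in some
$Q_l$, and then $l\geq b^{0.98}-1$. The component of $F^{-1}(Q_l)$
containing $w$ lies in $\D(w,\sigma/2)$, which is compactly contained
in $Q_k$. Since $b\geq e^{k/3}$, this component is a piece.
\end{proof}

\noindent{\bf The limit set.}
Fix large integers $s_0<X$ and put $s_{n+1}=e^{s_n/4}$. In the rest of
this section, $o(1)$ denotes a quantity which tends to zero as
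$s_0\to\infty$, uniformly in $n$ and $X$. If $s_0\geq8e_m+20$, then
$s_n\geq8e_{n+m}+20$ by induction. Hence $s_n\geq8e_n$ and
\begin{equation}\label{eq sums}
\sum_{n\geq0}\delta(s_n)=o(1),\qquad
\sum_{n\geq0}q^{n/2}s_n^{-1/4}=o(1).
\end{equation}

The \emph{blocks of level} $0$ are the $Q_k$ with $s_0\leq k<X$. A
block of level $n\geq1$ is a set
$$ Z=\{w\,;\ F^i(w)\in P_i\ \text{ for }0\leq i<n\}, $$
where $P_i$ is a piece of type $(k_i,k_{i+1})$ and $s_0\leq k_0<X$.
The map $F^n:Z\to Q_{k_n}$ is conformal, and we say that $Z$
\emph{ends at} $k_n$. Note that $k_n\geq s_n$. Put
$$ \alpha(P)=\frac{\area P}{2\pi},\qquad\alpha(Z)=\prod_{i<n}\alpha(P_i). $$
The sum of $\alpha(Z)$ over the blocks of a given level is at most
$X$. By \eqref{eq piece} and the chain rule,
\begin{equation}\label{eq blocks}
\area Z=(1+o(1))\,2\pi\alpha(Z),\qquad
\diam Z\leq\frac7{s_n}\leq\frac1{e_n}\quad(n\geq1).
\end{equation}
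The blocks of a given level are disjoint and finite in number, and
each block of level $n+1$ is compactly contained in one of level $n$.
Let $E$ be the compact set of points which lie in a block of every
level.

\begin{claim}\label{claim julia}
$\exp E\subset\esc\cap\jul$.
\end{claim}

\begin{proof}
Let $w\in E$ and $z=e^w$. Then $g^n(z)=f^{N_n}(z)\to\infty$ for
suitable integers $N_n$, so $z\in\esc$. Moreover
$|(F^n)'(w)|\to\infty$. Suppose that $z$ is in the Fatou set. Then
$f^{N_n}\to\infty$ uniformly on a disk $D$ about $z$, and the
derivative of $\log f^{N_n}$ at $z$ tends to infinity. By Bloch's
theorem, $f^{N_n}(D)$ contains a circle $|\zeta|=r_n$ for large $n$,
and $r_n\to\infty$. This circle meets the boundary of the tract
containing $g^n(z)$. So $|f^{N_{n+1}}|=1$ at some point of $D$, a
contradiction.
\end{proof}

\noindent{\bf The measure.}
Let $\omega$ be a measurable function with $0\leq\omega\leq\tau$. For
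a piece $P\subset Q_k$ put
$$ p(P)=\frac{\int_P\omega}
{\max\big\{K\pi,\ \sum_{P'\subset Q_k}\int_{P'}\omega\big\}},
\qquad d(k)=1-\sum_{P\subset Q_k}p(P)\in[0,1], $$
and for a block put $p(Z)=\prod_{i<n}p(P_i)$. We assume that
\begin{equation}\label{eq defect}
\sum_{k\leq y}d(k)^2\lesssim\sqrt y .
\end{equation}
By Claim \ref{claim pieces} this holds for $\omega=\tau$.

\begin{claim}\label{claim moments}
With sums taken over the blocks of level $n$,
\begin{align}
\sum_Z\frac{p(Z)^2}{\alpha(Z)}&\leq(1+o(1))\,q^nX,\label{eq second}\\
\sum_Zp(Z)&\geq(1-o(1))X-s_0.\label{eq first}
\end{align}
\end{claim}

\begin{proof}
Let $S_n(l)$ be the sum of $p(Z)^2/\alpha(Z)$ over the blocks of level
$n$ ending at $l$. For real $y$ put
$$ G_n(y)=\max_{l\geq y}S_n(l),\qquad\Gamma_n=\int_0^\infty G_n(y)\,dy. $$
Then $\sum_lS_n(l)\leq\Gamma_n$ and $\Gamma_0\leq X$. The function
$G_n$ is non-increasing, and it is constant on $(-\infty,s_n]$. In
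particular $G_n(0)\leq\Gamma_n/s_n$.

By the Cauchy--Schwarz inequality and \eqref{eq area}, applied in each
of the $K$ tracts,
$$ \sum_{F(P)=Q_l}\frac{p(P)^2}{\alpha(P)}
\leq\frac{2}{K^2\pi}\sum_{F(P)=Q_l}\int_P\tau^2
\leq\frac2K\log\frac{l+1}{l}\leq\frac2{Kl}. $$
Put $\rho_n=\rho+\delta(s_n)$. If there is a piece of type $(k,l)$
with $k\geq s_n$, then $\log l\leq\rho_n(k+1)$ by \eqref{eq B}.
Therefore
$$ S_{n+1}(l)\leq\frac2{Kl}\,G_n\Big(\frac{\log l}{\rho_n}-1\Big). $$
The right side is non-increasing in $l$. With $l$ replaced by $y$, it
thus bounds $G_{n+1}(y)$ for all $y\geq1$. Integration gives
$$ \Gamma_{n+1}\leq\frac2K\Big(G_n(0)+\rho_n\int_{-1}^\infty G_n(y)\,dy\Big)
\leq\frac2K\Big(\rho_n+\frac{1+\rho_n}{s_n}\Big)\Gamma_n
\leq q\big(1+C\delta(s_n)\big)\Gamma_n. $$
So $\Gamma_n\leq(1+o(1))q^nX$ by \eqref{eq sums}, and
\eqref{eq second} follows.

Let $M_n$ be the sum in \eqref{eq first}, so that $M_0=X-s_0$. If
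$l(Z)$ denotes the index at which $Z$ ends, then
$$ M_n-M_{n+1}=\sum_Zp(Z)\,d(l(Z))
\leq\Big(\sum_Z\alpha(Z)\Big)^{1/2}\Big(\sum_lG_n(l)\,d(l)^2\Big)^{1/2}. $$
For $0<u<G_n(0)$ the set $\{G_n>u\}$ is an interval $(-\infty,y_u]$
with $y_u\geq s_n$. Hence \eqref{eq defect} gives
$$ \sum_lG_n(l)\,d(l)^2\lesssim\int_0^{G_n(0)}\sqrt{y_u}\,du
\leq\frac{1}{\sqrt{s_n}}\int_0^{G_n(0)}y_u\,du=\frac{\Gamma_n}{\sqrt{s_n}}. $$
Thus $M_n-M_{n+1}\lesssim Xq^{n/2}s_n^{-1/4}$, and \eqref{eq first}
follows from \eqref{eq sums}.
\end{proof}

Spread the mass $p(Z)$ uniformly over each block $Z$ of level $n$, and
let $\mu$ be a weak limit of these measures as $n\to\infty$. The
masses of the blocks of the next level inside $Z$ add up to at most
$p(Z)$. So $\mu$ is supported on $E$ and, for $s_0$ large and
$X\geq4s_0$,
\begin{equation}\label{eq mu}
\mu(E)\geq X/2,\qquad\mu(Z)\leq p(Z)\quad\text{for every block }Z.
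\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{theo main}.}
Take $\omega=\tau$. If $q=1$, then Claim \ref{claim moments} and the
Cauchy--Schwarz inequality give, at every level,
$$ \big((1-o(1))X-s_0\big)^2\leq(1+o(1))\,X\sum_Z\alpha(Z). $$
Let $n\to\infty$ and use \eqref{eq blocks}. We obtain
$$ \liminf_{X\to\infty}\frac{\area E}{2\pi X}\geq1-o(1). $$
Since $s_0$ is arbitrarily large, (a) follows from Claim
\ref{claim julia}.

For (b), fix $s_0$ and $X$ such that \eqref{eq mu} holds. Call a block
$Z$ of level $n\geq1$ \emph{heavy} if
$p(Z)>\Lambda n^2q^n\alpha(Z)$. By \eqref{eq second}, the heavy blocks
of level $n$ have total measure $O(X/(\Lambda n^2))$. So, for large
$\Lambda$, the restriction $\mu'$ of $\mu$ to the complement of all
heavy blocks is non-zero.

Let $S$ be a set of small diameter $t>0$ and put $n=L(t)$. By
\eqref{eq blocks}, the blocks of level $n$ which meet $S$ lie in a
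disk of radius $2t$. Hence
\begin{equation}\label{eq frostman}
\mu'(S)\leq\Lambda n^2q^n\sum_{Z\cap S\neq\emptyset}\alpha(Z)
\lesssim\Lambda\,L(t)^2h_q(t).
\end{equation}
The mass distribution principle gives $\HH^h(E)>0$ for $h=L^2h_q$.
Since $\exp$ is locally bi-Lipschitz, (b) follows from Claim
\ref{claim julia}.

Finally, let $f$ have order $\rho$ and let $q'>2\rho/K$. Choose
$\rho'>\rho$ with $2\rho'/K<q'$, and apply (b) with $\rho'$ and
$\varepsilon=0$. As $h_{q'}/(L^2h_{2\rho'/K})\to\infty$ for $t\to0$,
we get $\HH^{h_{q'}}(\jul)=\infty$.
\hfill$\square$

\section{Tracts of minimal area and the proof of Theorem \ref{theo exact}}
\label{sec exact}

Condition \eqref{eq growth} implies (ii), so the previous section
applies. We now write $U=\bigcup U_j$ and $v=\sum v_j$.

\medskip
\noindent{\bf The lower bound.}
Let $V=\{v>1,\ 0<x<y\}$. By Lemma \ref{lem LA}, \eqref{eq lower} and
the hypotheses,
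$$ \int_V\tau^2\leq K\pi\rho y+O(\sqrt y),\quad
\int_V\tau\geq K\pi y-O(1),\quad
\area V\leq\frac{K\pi}\rho y+O(\sqrt y). $$
Expanding the square, we find
$$ \int_V(\tau-\rho)^2=O(\sqrt y). $$
Take $\omega=\min\{\tau,\rho\}$. Compared with the choice
$\omega=\tau$, this increases $d(k)$ by at most the integral of
$|\tau-\rho|$ over $Q_k\cap\{v>1\}$. So \eqref{eq defect} still holds,
by the Cauchy--Schwarz inequality, and we obtain a measure $\mu$
satisfying \eqref{eq mu}. Now every piece satisfies
$$ p(P)\leq\frac{\rho\area P}{K\pi}=q\,\alpha(P), $$
so $\mu(Z)\leq q^n\alpha(Z)$ for every block of level $n$. As in
\eqref{eq frostman}, $\mu(S)\lesssim h_q(\diam S)$ for all small sets
$S$. Hence $\HH^{h_q}(\esc\cap\jul)>0$.

\medskip
\noindent{\bf The upper bound.}
By \eqref{eq small} and by \eqref{eq W} for each tract,
\begin{equation}\label{eq twosided}
\begin{split}
\area(U\cap\{0<x<y\})&=\frac{2\pi}{q}\,y+O(\sqrt y),\\
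\area(U\cap\{0<x<y,\ v\leq e^{x/4}\})&=O(\sqrt y).
\end{split}
\end{equation}
Suppose that the tracts are logarithmic, and lift $U$ and $F$ from the
cylinder to the plane. This is the logarithmic change of variable of
Eremenko and Lyubich \cite{el}. The map $F$ sends each component of
$U$ conformally onto the right half-plane. No component contains a
disk of radius greater than $\pi$. So, by Koebe's theorem, the inverse
branches $\psi$ satisfy $|\psi'(\zeta)|\leq4\pi/\re\zeta$.

Let $s$ be a large power of $2$. Tile the half-plane $\{x\geq s\}$ by
closed squares, using the side length $2^{\lfloor3i/4\rfloor}$ in the
strip $2^i\leq x\leq2^{i+1}$. Let $Y_s$ be the set of points whose
whole $F$-orbit is defined and lies in $\{x\geq s\}$. Then $\esc$ is
contained in $\bigcup_mf^{-m}(\exp Y_s)$, and the maps involved are
locally bi-Lipschitz outside a countable set. It is therefore enough
to show that $\HH^{h_q}(Y_s\cap\Delta_0)<\infty$ for each tile
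$\Delta_0$.

For a tile $\Delta$, let $x(\Delta)$ be the real part of its center.
Let $D(\Delta)$ be the disk of radius $x(\Delta)/2$ about the center,
and $\Delta^+$ the $30$-neighborhood of $\Delta$. A \emph{child} of
$\Delta$ is a pair $(\psi,\Delta')$, consisting of an inverse branch
and a tile, with $\psi(\Delta')\cap\Delta\neq\emptyset$. Since
$\diam\psi(D(\Delta'))\leq8\pi$, we then have
$$ \psi(D(\Delta'))\subset\Delta^+\subset D(\Delta). $$
So for each chain of successive children
$(\psi_1,\Delta_1),\dots,(\psi_n,\Delta_n)$ starting from $\Delta_0$,
the map $\Phi=\psi_1\circ\dots\circ\psi_n$ is univalent in
$D(\Delta_n)$. By Koebe's theorem, its distortion on $\Delta_n^+$ is
$1+O(x(\Delta_n)^{-1/4})$. The sets $\Phi(\Delta_n)$ cover
$Y_s\cap\Delta_0$, and their diameters tend to zero uniformly as
$n\to\infty$.

Let $\Delta$ be a tile and $x=x(\Delta)$. The sets $\psi(\Delta')$
belonging to its children have disjoint interiors and lie in
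$U\cap\Delta^+$. By \eqref{eq twosided} and periodicity,
\begin{equation}\label{eq children}
\sum\area\psi(\Delta')\leq\Big(\frac1q+Cx^{-1/4}\Big)\area\Delta .
\end{equation}
If $x(\Delta')<e^{x/5}$, then $v(w)\leq e^{\re w/4}$ on
$\psi(\Delta')$. By the second line of \eqref{eq twosided}, such
children contribute at most $Cx^{-1/4}\area\Delta$ to this sum.

Give each tile the weight $\Theta(\Delta)=1+x(\Delta)^{-1/8}$. The
children just considered have weight at most $2$, and the others at
most $1+e^{-x/40}$. For a chain ending with $\Delta$ we conclude that
$$ \sum\Theta(\Delta')\area\Phi(\psi(\Delta'))
\leq\frac{1+Cx^{-1/4}}{q}\area\Phi(\Delta)
\leq\frac{\Theta(\Delta)}q\area\Phi(\Delta), $$
provided $s$ is large. By induction and bounded distortion, the sum
over all chains of length $n$ satisfies
\begin{equation}\label{eq cover}
\sum(\diam\Phi(\Delta_n))^2\lesssim q^{-n}\area\Delta_0 .
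\end{equation}

We also need to count the chains. Every child of $\Delta$ has
$x(\Delta')\leq e^{Cx}$, by \eqref{eq B}. The number of children is at
most $\sum\area\Delta'\leq\int_{U\cap\Delta^+}|\nabla v|^2$. This too
is at most $e^{Cx}$: the function $v^2$ is subharmonic with Laplacian
$2|\nabla v|^2$ in $U$, and we can integrate against a cut-off
function. Now let $y_0=x(\Delta_0)$ and $y_{i+1}=e^{Cy_i}$. Then
$2Cy_{i+1}\leq\exp(2Cy_i)$, and there are at most
$y_1\cdots y_n\leq y_{n+1}$ chains of length $n$. Their number is
therefore at most $e_{n+c}$, for an integer $c$ depending on
$\Delta_0$.

We separate the sets of diameter at least $1/e_{n+c}$ from the others
and obtain
\begin{equation}\label{eq final}
\sum h_q(\diam\Phi(\Delta_n))
\leq q^{n+c}\sum(\diam\Phi(\Delta_n))^2
+e_{n+c}\sup_{t<1/e_{n+c}}h_q(t).
\end{equation}
The first term is bounded by \eqref{eq cover}. The second tends to
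zero, because $h_q(t)/t\to0$. Hence
$\HH^{h_q}(Y_s\cap\Delta_0)<\infty$.
\hfill$\square$

\section{Applications of Theorems \ref{theo main} and \ref{theo exact}}

We first show that the constant in Theorem \ref{theo main} is optimal,
and then turn to some classical functions.

\subsection{Mittag-Leffler functions}\label{sec ML}

Let $\rho>K/2$ and $\beta=K/\rho\in(0,2)$. The Mittag-Leffler function
$E_\beta$ belongs to $\mathcal B$, is bounded in the sector
$\beta\pi/2\leq|\arg z|\leq\pi$, and satisfies
$\log M(r,E_\beta)=O(r^{1/\beta})$; see \cite[Section 4]{ab}. Put
$f(z)=E_\beta(z^K)$. For large $R$ the components of $\{|f|>R\}$ are
logarithmic tracts. They lie in $K$ sectors of total opening
$\pi K/\rho$. Each sector contains at least one of them, and by
\eqref{eq W} exactly one. By Theorem \ref{theo exact}, the escaping
set of $f$ has positive and $\sigma$-finite measure $\HH^{h_q}$, where
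$q=2\rho/K$.

The same functions show optimality for the whole Julia set. Let
$1\leq q'<q$, normalize $f$ so that $R=1$, and fix a large $s$. For
small $\lambda>0$, the function $\lambda f$ maps $\{|z|\leq e^s\}$
into the unit disk. So the finite part of its Julia set lies in
$\exp Y_s$, where $Y_s$ now refers to $\lambda f$. The $K$ tracts of
$\lambda f$ lie in those of $f$, so \eqref{eq children} holds for
$\lambda f$ with a constant independent of $\lambda$. Without using
the weights $\Theta$, we get \eqref{eq cover} with $q^{-n}$ replaced
by $(1+Cs^{-1/4})^nq^{-n}$. If $s$ is so large that
$(1+Cs^{-1/4})q'<q$, then \eqref{eq final} with $q'$ in place of $q$
gives
$$ \HH^{h_{q'}}({\mathcal J}_{\lambda f})=0 . $$

\subsection{Entire functions bounded on a line}

Suppose that an entire function is bounded on a line and unbounded on
each side of it. Then it has two disjoint direct tracts over $\infty$.
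If the function is real, non-constant and bounded on the real axis,
the second condition holds by symmetry. Theorem \ref{theo main} with
$K=2$ and $\rho=1$ gives the following extension of McMullen's theorem
on the sine family.

\begin{coro}
Let $f$ be an entire function which is bounded on a line and unbounded
on each side of it. If $\log M(r,f)=O(r(\log r)^c)$ for some $c$, then
the escaping points in $\jul$ form a set of positive area.
\end{coro}

This applies to all non-zero real Paley--Wiener functions and to the
Bessel functions $J_n$, $n\in\Z$. It also applies to Riemann's
function $\xi$, with no information about its zeros.

Similarly, an entire function with $K\geq2$ distinct finite asymptotic
values has $K$ disjoint direct tracts over $\infty$, by Lindel\"of's
theorem. So its Julia set has positive area whenever it has the least
possible growth, $\log M(r,f)=O(r^{K/2})$.

\subsection{The Gamma function and the zeta function}

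Both functions satisfy $T(r,f)=O(r\log r)$.

The function $\Gamma$ is bounded on the line $\re z=1$, and it is
unbounded and holomorphic to the right of this line. So it has a
direct tract over $\infty$. It omits the value $0$, and hence also has
a direct tract over $0$, which is one of its poles.

The function $\zeta$ has a single pole, so it has a direct tract over
$\infty$. For $\re z\geq3$ we have
$|\zeta(z)-1|\geq\frac13\,2^{-\re z}$, while $\zeta(z)\to1$ as
$\re z\to+\infty$. So the half-plane $\re z>3$ contains a direct tract
over $1$, which is the pole.

In both cases Theorem \ref{theo main} applies with $K=2$ and $\rho=1$.

\begin{coro}
The Julia sets of $\Gamma$ and of $\zeta$ have positive area.
\end{coro}

\subsection{Extremal functions and polynomial Schwarzian derivatives}

Suppose that $f$ has $N\geq2$ disjoint direct tracts and satisfies
\eqref{eq growth} with $\rho=N/2$. Suppose that $K\geq1$ of the tracts
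lie over prepoles. Applying \eqref{eq W} to the other $N-K$ tracts, we
see that \eqref{eq small} holds automatically. So Theorem
\ref{theo exact} applies with $q=N/K$.

If the Schwarzian derivative of $f$ is a non-zero polynomial of degree
$d$, then by a theorem of Nevanlinna \cite{nev} the function $f$ has
$N=d+2$ logarithmic tracts and $T(r,f)=O(r^{N/2})$.

\begin{coro}
Let the Schwarzian derivative of $f$ be a non-zero polynomial of
degree $d$, and let $K\geq1$ of the $d+2$ tracts of $f$ lie over
prepoles. Then $\esc\cap\jul$ has positive and $\sigma$-finite
Hausdorff measure for the gauge
$$ t^2\Big(\frac{d+2}{K}\Big)^{\log^*(1/t)}. $$
\end{coro}

For $K=d+2$ the gauge is $t^2$. This case was studied by Skorulski
\cite{sk} in the tangent family, and by Chen, Jiang and Keen
\cite{cjk} for general $d$.

\end{document}
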